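\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Casimir repulsion between identical isotropic plates
across a biaxial dielectric film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the thermal Casimir pressure across a dielectric film with an arbitrary symmetric permittivity tensor. For two identical isotropic plates, neither the nonrelativistic theory nor the classical limit can give repulsion. We show that retardation can, although all three media are homogeneous, nonmagnetic, reciprocal and nonchiral. The Lifshitz formula is found in closed form for a family of biaxial films cut normally to an optic axis. For these films the van der Waals and classical pressures vanish identically. For an explicit class of causal and passive permittivities, the full pressure is proved to be repulsive at every thickness at zero temperature, and at every thickness up to $\hbar c/(\pi\sqrt{\varepsilon(0)}k_BT)$ at temperature $T$, where $\varepsilon(0)$ is the static permittivity of the plates. A small change of the plate material then produces a stable equilibrium thickness. For weak anisotropy we find the sharp threshold for long-range repulsion: the angle $2V$ between the optic axes must satisfy $\sin^22V>4/15$. We also extend the Dzyaloshinskii-Lifshitz-Pitaevskii sign rule to three arbitrary anisotropic dielectrics.
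\end{abstract}

\maketitle

\section{Introduction}

The Lifshitz theory expresses the van der Waals and Casimir forces through dielectric permittivities at imaginary frequencies \cite{DLP,book}. For three isotropic layers it gives a simple sign rule: a frequency contributes to repulsion when the permittivity of the film lies between those of the plates. Identical plates therefore attract. Attraction also holds for dielectric bodies of any shape which are mirror images of each other in a mirror-symmetric environment \cite{KK}.

Anisotropic intervening media were first treated without retardation \cite{PW}. The relativistic formula for a uniaxial film with the axis normal to the plates was given in Ref.~\cite{SZ}, and a tilted axis was studied in the nonrelativistic limit in Ref.~\cite{Korn}. For the normal axis, Mostepanenko \cite{Most} found that neglecting retardation overestimates the attraction of two silica plates across 10\,nm of BeO by about 80\%, and obtained the classical limit in closed form. The same geometry was considered for dissimilar plates in Ref.~\cite{Deng} and, recently, for water between graphene sheets in Ref.~\cite{BD}. In these settings anisotropy and retardation change the magnitude of the force between identical isotropic plates, but not its sign.

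The closest known mechanisms of repulsion need other ingredients. Retardation can reverse the force between dissimilar plates \cite{Bos}. Somers and Munday \cite{SM} showed that two plates of the same birefringent material can repel for particular orientations. Jiang and Wilczek \cite{JW} pointed out that the attraction theorem can be evaded if the medium in the gap breaks the mirror symmetry, and obtained repulsion with Faraday and optically active media.

In this paper we use the observation of Ref.~\cite{JW} with an ordinary centrosymmetric dielectric whose principal axes are tilted. Our main result is that identical isotropic plates can repel across such a film. The repulsion is due entirely to retardation, and at zero temperature it can hold at all thicknesses. The proof uses an exact solution and explicit inequalities, and does not require a small anisotropy. Thus the conclusion of Ref.~\cite{Most}, that the nonrelativistic theory is inaccurate for thin anisotropic films, can be considerably strengthened: there is no material-independent thickness below which that theory gives even the right sign.

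Section II gives the Lifshitz formula for arbitrary tensors, the sign rule and the nonrelativistic limit. Section III contains the exact solution and the proof of repulsion. In Sec.~IV we consider the classical limit and the stable equilibrium, and in Sec.~V the threshold for weak anisotropy. Section VI contains conclusions and discussion.

\section{The Lifshitz formula and the sign of the pressure for arbitrary anisotropy}

The film occupies $0<z<a$ and has the permittivity tensor $\varepsilon^{(0)}$. The plates $z<0$ and $z>a$ have the tensors $\varepsilon^{(-1)}$ and $\varepsilon^{(+1)}$. All media are local, nonmagnetic and reciprocal, so these tensors are real and symmetric at $\omega=i\xi$. We assume that they are continuous for $\xi\geq0$, with eigenvalues between 1 and a finite constant.

Let $\varepsilon=\varepsilon(i\xi)$ be a scalar reference permittivity with the same properties. For identical isotropic plates we always take it to be their permittivity. In each layer, $\eta$ denotes the permittivity tensor divided by $\varepsilon$. For an in-plane wave vector of magnitude $k$ and azimuth $\varphi$ we put
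\begin{equation}
\kappa=\frac{\sqrt{\varepsilon}\,\xi}{c},\quad
q=\sqrt{k^2+\kappa^2},\quad u=\frac{\kappa}{q},\quad v=\frac kq,\quad
y=2aq,\quad \zeta=2a\kappa .
\label{var}
\end{equation}
Then $u=\zeta/y$ and $u^2+v^2=1$. The index 1 refers to the direction of the wave vector, and the index 2 to the in-plane direction of azimuth $\varphi+\pi/2$. An asterisk means complex conjugation without transposition.

The Maxwell equations at $\xi>0$ are the stationarity conditions of the positive functional
\begin{equation}
\frac1q\int dz\left(|\nabla\times{\bf E}|^2+\kappa^2{\bf E}^\dagger\eta{\bf E}\right).
\label{func}
\end{equation}
We write $(E_1,E_2,E_z)=(e_1/u,e_2,e_3/u)$ and denote by a dot the derivative with respect to $t=qz$. Then (\ref{func}) is the integral over $t$ of
\[
u^{-2}|\dot e_1-ive_3|^2+|\dot e_2|^2+v^2|e_2|^2+
(e_1,ue_2,e_3)^*\,\eta\,(e_1,ue_2,e_3)^T .
\]
Minimizing over $e_3$ leaves, for $e=(e_1,e_2)^T$, the form
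$(\dot e+iBe)^\dagger M^{-1}(\dot e+iBe)+e^\dagger Ue$, where
\begin{gather}
M=\begin{pmatrix}u^2+v^2/\eta_{zz}&0\\0&1\end{pmatrix},\qquad
U=\begin{pmatrix}s_{11}&us_{12}\\us_{12}&v^2+u^2s_{22}\end{pmatrix},
\nonumber\\
B=\frac{v}{\eta_{zz}}\begin{pmatrix}\eta_{1z}&u\eta_{2z}\\0&0\end{pmatrix},\qquad
s_{jk}=\eta_{jk}-\frac{\eta_{jz}\eta_{kz}}{\eta_{zz}} .
\label{MUB}
\end{gather}
These matrices are continuous, and $M$ and $U$ are positive definite, on the closed interval $0\leq u\leq1$. The field equations take the first-order form familiar from the optics of layered media \cite{Ber},
\begin{equation}
\dot e=-iBe+Mh,\qquad \dot h=Ue-iB^Th,
\label{sys}
\end{equation}
with $e$ and $h$ continuous at the interfaces.

Any two solutions of Eq.~(\ref{sys}) satisfy
\begin{equation}
\frac{d}{dt}(\tilde e^\dagger h)=\tilde h^\dagger Mh+\tilde e^\dagger Ue .
\label{green}
\end{equation}
In a homogeneous medium this excludes purely imaginary exponents. It also shows that a solution which decays at $+\infty$, or at $-\infty$, vanishes if $e(0)=0$. Both spaces of decaying solutions therefore have dimension two. On the first one $h=-Ye$, and integration of Eq.~(\ref{green}) shows that the admittance matrix $Y$ is Hermitian and positive definite. Equation (\ref{sys}) gives
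\begin{equation}
\dot e=-Qe,\qquad Q=MY+iB,\qquad YMY+iYB-iB^TY=U,
\label{ric}
\end{equation}
where the eigenvalues of $Q$ have positive real parts. The map $(e(t),h(t))\to(e^*(-t),-h^*(-t))$ preserves Eq.~(\ref{sys}). Hence the solutions decaying at $-\infty$ obey $h=Y^*e$ and $\dot e=Q^*e$. Since the two groups of exponents never meet, $Y$ depends analytically on $M$, $U$ and $B$.

From now on $Y$ and $Q$ refer to the film, and $Y_\pm$ to the plates. Continuity of $e$ and $h$ gives the reflection matrices
\begin{equation}
R_+=(Y_++Y^*)^{-1}(Y-Y_+),\qquad R_-=(Y_-^*+Y)^{-1}(Y^*-Y_-^*).
\label{refl}
\end{equation}
Our physical input is the Lifshitz formula in its scattering form \cite{book,LMR,VP}. It expresses the free energy per unit area through the matrix of one round trip in the film:
\begin{equation}
{\cal F}(a,T)=k_BT{\sum_{l\geq0}}'\int\frac{d^2k}{(2\pi)^2}\ln D,\qquad
D=\det\left(1-R_-e^{-Q^*y/2}R_+e^{-Qy/2}\right).
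\label{lif}
\end{equation}
The sum runs over $\xi_l=2\pi k_BTl/\hbar$, and the term $l=0$ has weight $1/2$. The pressure $P=-\partial{\cal F}/\partial a$, which is positive for repulsion, is
\begin{equation}
P=k_BT{\sum_{l\geq0}}'\Pi(\xi_l),\qquad
\Pi(\xi)=-\frac{1}{16\pi^2a^3}\int_\zeta^\infty y^2dy\int_0^{2\pi}d\varphi\,
\left(\frac{\partial\ln D}{\partial y}\right)_{u}.
\label{pres}
\end{equation}
At $T=0$, $k_BT\sum'$ is replaced by $(\hbar/2\pi)\int_0^\infty d\xi$.

To study the sign, consider the solutions in $z>0$ which decay inside the right plate, and write $h=-Ze$ for them at $z=0$. By Eq.~(\ref{green}), $Z=Z(a)$ is Hermitian and positive definite. Matching at $z=0$ gives
\[
R\equiv e^{-Q^*y/2}R_+e^{-Qy/2}=(Z+Y^*)^{-1}(Y+Y^*)-1 .
\]
It follows that $1-R_-R=(Y+Y_-^*)^{-1}(Z+Y_-^*)(Z+Y^*)^{-1}(Y+Y^*)$. Thus $D>0$ and, at fixed wave vector and frequency,
\begin{equation}
\frac{\partial\ln D}{\partial a}={\rm tr}\left\{\left[(Z+Y_-^*)^{-1}-(Z+Y^*)^{-1}\right]
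\frac{\partial Z}{\partial a}\right\}.
\label{sign}
\end{equation}

Each of the forms $e^\dagger Ye$, $e^\dagger Y_-e$ and $e^\dagger Ze$ is the minimum of (\ref{func}) over a half-space for a given boundary value $e$. It cannot decrease when the permittivity increases in the matrix sense. Hence $\varepsilon^{(-1)}\geq\varepsilon^{(0)}$ implies $Y_-\geq Y$, which makes the square bracket in Eq.~(\ref{sign}) negative semidefinite. Likewise $\varepsilon^{(+1)}\geq\varepsilon^{(0)}$ implies $\partial Z/\partial a\leq0$, because increasing $a$ replaces plate material with film material. Reversing either inequality reverses the corresponding sign, and the case $u=0$ follows by continuity. The trace of a product of two positive semidefinite matrices is nonnegative, so we obtain the following rule.

{\it If $\varepsilon^{(-1)}-\varepsilon^{(0)}$ and $\varepsilon^{(+1)}-\varepsilon^{(0)}$ are semidefinite at the frequency $i\xi$, then $\Pi(\xi)\leq0$ when their signs agree and $\Pi(\xi)\geq0$ when they are opposite.}

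This extends the rule of Ref.~\cite{DLP} to tensors which need not commute. A related classification of bodies in an isotropic medium was used in Ref.~\cite{RKE}. In particular, identical isotropic plates can repel only if, at some frequencies, $\varepsilon$ lies strictly between the extreme principal permittivities of the film.

In the rest of the paper the plates are identical and isotropic, so that $Y_\pm=1$, and $\eta$ refers to the film. The parameters $\eta$, $u$ and $\varphi$ range over a compact set. On this set the exponentials in Eq.~(\ref{lif}) decay uniformly, $D$ is positive, and $R_\pm=O(\|\eta-1\|)$. Therefore
\begin{equation}
|\ln D|+\left|\frac{\partial\ln D}{\partial y}\right|\leq C_1\|\eta-1\|^2e^{-c_1y}
\label{dom}
\end{equation}
with positive constants $C_1$ and $c_1$. This bound justifies the differentiations and limits taken under sums and integrals.

The nonrelativistic limit corresponds to $u=0$. All matrices are then diagonal, with $Y={\rm diag}(\sqrt{\eta_{zz}s_{11}},1)$ and ${\rm Re}\,Q_{11}=\sqrt{s_{11}/\eta_{zz}}$. Expanding the logarithm and integrating, we find
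\begin{equation}
P_{\rm nr}=-\frac{k_BT}{4\pi a^3}{\sum_{l\geq0}}'\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
\frac{\eta_{zz}}{s_{11}}\,{\rm Li}_3(r_0^2),\qquad
r_0=\frac{\sqrt{\eta_{zz}s_{11}}-1}{\sqrt{\eta_{zz}s_{11}}+1},
\label{nr}
\end{equation}
where ${\rm Li}_3$ is the polylogarithm. For uniaxial films this is known \cite{Korn,Most}. Since $r_0$ is real, $P_{\rm nr}\leq0$ for every film.

\section{Exact pressure across a biaxial film and repulsion due to retardation}

Consider the film
\begin{equation}
\varepsilon^{(0)}(i\xi)=\varepsilon(i\xi)
\begin{pmatrix}1+g^2&0&g\\0&1&0\\g&0&1\end{pmatrix},\qquad g=g(i\xi)>0 .
\label{film}
\end{equation}
Its principal permittivities are $\varepsilon/\Lambda$, $\varepsilon$ and $\varepsilon\Lambda$, where $\Lambda^{1/2}-\Lambda^{-1/2}=g$. The $(x,y)$ block of the inverse tensor is a multiple of the unit matrix, so the $z$ axis is an optic axis. For $g=1/3$ the extreme principal permittivities differ by a factor of about 1.9.

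The tensor (\ref{film}) is the image of the plate permittivity under a shear of coordinates. By the rules of transformation optics \cite{WP}, the film would reflect nothing if its magnetic permeability were transformed in the same way. As it is nonmagnetic, it is reflectionless for static fields but not for waves. Indeed, $\eta_{zz}=1$ and $s_{jk}=\delta_{jk}$, so $r_0=0$ and $P_{\rm nr}\equiv0$.

Such films are compatible with causality and passivity. Let $\varepsilon(\omega)$ be a causal passive permittivity with $|\varepsilon(\omega)|\geq\delta>0$ on the real axis, and put
\begin{equation}
g(\omega)=\delta\left[1-\frac{1}{\varepsilon(\omega)}\right].
\label{gmod}
\end{equation}
Then $\varepsilon^{(0)}_{xz}=\delta(\varepsilon-1)$ and $\varepsilon^{(0)}_{xx}=\varepsilon+\delta^2(\varepsilon-2+1/\varepsilon)$. A passive permittivity has no zeros in the upper half-plane, so $\varepsilon^{(0)}$ is analytic there, and it tends to the unit tensor at high frequencies. At real $\omega>0$ the $(x,z)$ block of its imaginary part is
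\[
{\rm Im}\,\varepsilon\begin{pmatrix}1+\delta^2-\delta^2/|\varepsilon|^2&\delta\\ \delta&1\end{pmatrix}\geq0 .
\]
An example is the critically damped oscillator
\begin{equation}
\varepsilon(\omega)=1+\frac{C}{(1-i\omega/\omega_0)^2},\qquad 0<C\leq5,\qquad 0<\delta\leq\frac13,
\label{osc}
\end{equation}
for which ${\rm Re}\,\varepsilon\geq1-C/8>\delta$. Here $g(i\xi)$ is positive, decreasing and smaller than $1/3$.

We now solve Eq.~(\ref{sys}) for the film (\ref{film}). Put
\begin{equation}
G=\frac g2,\qquad \gamma=Gv\cos\varphi,\qquad \beta=-Guv\sin\varphi,\qquad
\nu=\sqrt{\gamma^2+\beta^2}.
\end{equation}
In terms of the Pauli matrices, Eq.~(\ref{MUB}) becomes
\[
M=U=1,\qquad B=\gamma+H+i\beta\sigma_2,\qquad H=\gamma\sigma_3+\beta\sigma_1 .
\]
The matrix $H$ has the eigenvalues $\pm\nu$ and anticommutes with $\sigma_2$. The combinations $\psi_+=e^{i\gamma t}(e+h)$ and $\psi_-=e^{i\gamma t}\sigma_2(e-h)$ therefore satisfy
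\begin{equation}
\dot\psi_+=(1-iH)\psi_++\beta\psi_-,\qquad
\dot\psi_-=-(1-iH)\psi_-+\beta\psi_+ .
\label{psi}
\end{equation}
Decay in the plates requires $\psi_-=0$ at $z=0$ and $\psi_+=0$ at $z=a$. In the eigenbasis of $H$, both the equations and the boundary conditions split into two complex conjugate problems. For one of them define
\begin{equation}
p=1+i\nu,\qquad \lambda=\sqrt{p^2+\beta^2}\quad({\rm Re}\,\lambda>0),\qquad
r=\frac{\beta}{\lambda+p}.
\end{equation}
Its solutions are $(\psi_+,\psi_-)=(1,r)e^{\lambda t}$ and $(-r,1)e^{-\lambda t}$. The boundary conditions give the reflection coefficient $-r$ at $z=0$ and $+r$ at $z=a$. The phase $e^{i\gamma t}$ cancels over a round trip. Hence, for any $g$,
\begin{equation}
{\cal F}(a,T)=k_BT{\sum_{l\geq0}}'\int\frac{d^2k}{(2\pi)^2}
\ln\left|1+r^2e^{-2aq\lambda}\right|^2 .
\label{exact}
\end{equation}
The two faces reflect with opposite signs, although the plates are the same. From Eq.~(\ref{pres}),
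\begin{equation}
\Pi(\xi)=\frac{1}{8\pi^2a^3}\int_\zeta^\infty y^2dy\int_0^{2\pi}d\varphi\,J,\qquad
J={\rm Re}\,\frac{\lambda w}{1+w},\qquad w=r^2e^{-\lambda y}.
\label{PiJ}
\end{equation}

Since $\lambda$ is complex, $J$ oscillates, and the sign of $\Pi$ requires an estimate. Let $g\leq1/3$ and $\xi>0$. We compare $J$ with $J_0=\beta^2e^{-y}/4$. Replacing $J$ by $J_0$ in Eq.~(\ref{PiJ}) gives
\begin{equation}
\Pi_0(\xi)=\frac{g^2\zeta^2{\rm E}_3(\zeta)}{64\pi a^3},\qquad
{\rm E}_3(\zeta)=\int_1^\infty\frac{e^{-\zeta x}}{x^3}dx
=\frac12\int_\zeta^\infty v^2e^{-y}dy .
\label{Pi0}
\end{equation}

From $u^2v^2\leq1/4$ we have $\beta^2\leq G^2/4$ and $\beta^2+\nu^2\leq G^2$. For $\lambda=\lambda_1+i\lambda_2$, the definition of $\lambda$ gives $\lambda_1\lambda_2=\nu$ and $(\lambda_1^2-1)(1+\nu^2/\lambda_1^2)=\beta^2$. Consequently
\begin{equation}
1\leq\lambda_1\leq\sqrt{1+\beta^2}\leq1+\frac{G^2}{8},\qquad
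0\leq\lambda_2\leq\nu,\qquad |w|\leq\frac{G^2}{16}.
\label{lam}
\end{equation}
Both $|\lambda|$ and $|p|$ lie between 1 and $\sqrt{1+G^2}$. Also $\lambda_1+\lambda_2\nu\geq\lambda_1+\lambda_2^2\geq|\lambda|$, whence $|\lambda+p|^2\geq(|\lambda|+1)^2$. Thus
\begin{equation}
\frac{1}{4(1+G^2)}\leq\frac{|\lambda|}{|\lambda+p|^2}\leq\frac14 .
\label{amp}
\end{equation}
Equations (\ref{lam}) and (\ref{amp}) give the upper bound $J\leq J_0/(1-G^2/16)\leq(1+g^2/60)J_0$.

For the lower bound, write
\[
J=A\left[\cos\Theta+|w|\cos(\arg\lambda)\right],\qquad A=\frac{|\lambda w|}{|1+w|^2},
\]
where $\Theta=\lambda_2y+2\arg(\lambda+p)-\arg\lambda$. Since $0\leq\arg\lambda\leq\arg(\lambda+p)\leq\arg p\leq\nu$, we have $0\leq\Theta\leq\nu(y+2)$. Equations (\ref{lam}) and (\ref{amp}) also give
\[
A\leq\frac{J_0}{(1-G^2/16)^2}\leq1.02J_0,\qquad
A\geq\frac{J_0e^{-G^2y/8}}{(1+G^2)(1+G^2/16)^2}\geq J_0\left[1-\frac{G^2(y+9)}{8}\right].
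\]
Using $J\geq A(1-\Theta^2/2)$, we obtain
\begin{equation}
J\geq J_0\left[1-\frac{G^2(y+9)}{8}-0.51\,\nu^2(y+2)^2\right].
\label{low}
\end{equation}

It remains to average the bracket with the weight $y^2J_0\propto v^2e^{-y}\sin^2\varphi$. The average over $\varphi$ replaces $\nu^2$ with $G^2\rho$, where $\rho=v^2(1+3u^2)/4\leq1/3$. With $x=y-\zeta$ one also has
\[
\rho y^2=\frac{xy}{4}(1+u)(1+3u^2)\leq\frac{xy}{4}(1+7u)=\frac{x(x+8\zeta)}{4}.
\]
The remaining weight is $xe^{-x}$ times the decreasing function $(y+\zeta)/y^2$. A decreasing factor can only lower the mean of an increasing function, so $\langle x\rangle\leq2$ and $\langle x^2\rangle\leq6$. Hence
\[
\langle y+9\rangle\leq\zeta+11,\qquad
\langle\rho(y+2)^2\rangle\leq\frac32+4\zeta+\frac{4(\zeta+3)}{3}=\frac{11}{2}+\frac{16\zeta}{3}.
\]
The two subtracted terms in Eq.~(\ref{low}) thus have a total mean of at most $G^2(4.18+2.85\zeta)\leq3G^2(2+\zeta)$. We arrive at
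\begin{equation}
1-\frac34g^2(2+\zeta)\leq\frac{\Pi(\xi)}{\Pi_0(\xi)}\leq1+\frac{g^2}{60}.
\label{two}
\end{equation}

Next we sum over frequencies, assuming that $g(i\xi)$ is nonincreasing. The Kramers-Kronig relation
\[
\varepsilon(i\xi)=1+\frac2\pi\int_0^\infty\frac{\omega\,{\rm Im}\,\varepsilon(\omega)}{\omega^2+\xi^2}d\omega
\]
shows that $\varepsilon(i\xi)$ is nonincreasing and that $d(\xi^2\varepsilon)/d\xi\geq2\xi$. The derivative of $\xi\sqrt\varepsilon$ therefore lies between $1/\sqrt{\varepsilon(0)}$ and $\sqrt{\varepsilon(0)}$. For $\zeta_l=\zeta(\xi_l)$ this means
\begin{equation}
\frac{\tau}{\varepsilon(0)}\leq\zeta_{l+1}-\zeta_l\leq\tau,\qquad
\tau=\frac{4\pi ak_BT\sqrt{\varepsilon(0)}}{\hbar c}.
\label{gap}
\end{equation}

Since $g\leq1/3$, Eq.~(\ref{two}) implies
\begin{equation}
768\pi a^3\,\Pi(\xi)\geq m(\xi)f(\zeta)\geq m_*f(\zeta),\qquad
f(\zeta)=\zeta^2(10-\zeta)e^{-\zeta}.
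\label{mf}
\end{equation}
Here $m=g^2e^\zeta{\rm E}_3(\zeta)$, and $m_*>0$ is its value at the frequency where $\zeta=10$. The second inequality holds because $m$ is nonincreasing in $\xi$ and $f$ changes from positive to negative at that frequency. At $\xi=0$ both $\Pi$ and $f$ vanish. It is thus enough to show that $\sum_lf(\zeta_l)>0$.

Let $\tau\leq4$. The interval $[1,5]$ contains at least $\lfloor4/\tau\rfloor\geq2/\tau$ of the points $\zeta_l$. On this interval $f$ is log-concave, so $f\geq\min\{f(1),f(5)\}=125e^{-5}>0.84$. For $\zeta>10$ the function $|f|$ is log-concave as well, and
\[
\int_{10}^\infty|f|\,d\zeta=146e^{-10}<0.0067,\qquad
|f(10+x)|\leq100e^{-10}xe^{-4x/5}<0.0025 .
\]
The sum of a nonnegative unimodal function over points at least a distance $b$ apart does not exceed its maximum plus its integral divided by $b$. For $\varepsilon(0)\leq200$, Eq.~(\ref{gap}) now gives
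\begin{equation}
\tau\sum_lf(\zeta_l)>1.68-0.0067\,\varepsilon(0)-0.01>0.3 .
\label{sum}
\end{equation}
This bound and $m_*$ do not depend on $T$, so the conclusion also holds for the frequency integral at $T=0$. We have proved our main result.

{\it Let two identical isotropic plates have a causal passive permittivity with $\varepsilon(0)\leq200$. Let the film be given by Eq.~(\ref{film}), with $g(i\xi)$ nonincreasing and $0<g\leq1/3$. Then}
\begin{equation}
P(a,T)>0\qquad\mbox{\it for all}\qquad 0<a\leq a_T\equiv\frac{\hbar c}{\pi\sqrt{\varepsilon(0)}\,k_BT}.
\label{main}
\end{equation}
{\it At $T=0$ the plates repel at every separation.}

The hypotheses hold for the media (\ref{gmod}) and (\ref{osc}). At $T=300\,$K one has $a_T\approx2.4\,\mu{\rm m}/\sqrt{\varepsilon(0)}$.

Equation (\ref{two}) also fixes the size of the effect. For the media (\ref{gmod}) and (\ref{osc}), the sum of $g^2\kappa^2$ over frequencies converges, so $P$ is of order $1/a$ as $a\to0$. At $T=0$ and $a\to\infty$ only the static parameters matter. The integrals of $\zeta^2{\rm E}_3$ and $\zeta^3{\rm E}_3$ over $\zeta>0$ equal $2/5$ and 1. With $g_0=g(0)$, this gives
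\begin{equation}
\lim_{a\to\infty}a^4P(a,0)=\frac{\hbar c\,g_0^2\,N}{640\pi^2\sqrt{\varepsilon(0)}},\qquad
1-\frac{27}{8}g_0^2\leq N\leq1+\frac{g_0^2}{60}.
\label{far}
\end{equation}

\section{The classical limit and a stable equilibrium}

Let $T>0$ and $a\to\infty$. By Eq.~(\ref{dom}), the terms with $l\geq1$ in Eq.~(\ref{pres}) have an exponentially small sum. The term $l=0$ has $u=0$. For an arbitrary film the classical pressure is therefore
\begin{equation}
P_{\rm cl}=-\frac{k_BT}{8\pi a^3}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
\frac{\eta_{zz}}{s_{11}}\,{\rm Li}_3(r_0^2)\leq0,
\label{cl}
\end{equation}
with all permittivities taken at zero frequency. For a uniaxial film with the normal axis, $\eta_{zz}/s_{11}$ becomes the factor $\varepsilon^{(0)}_{zz}/\varepsilon^{(0)}_{xx}$ of Ref.~\cite{Most}. For the film (\ref{film}), $P_{\rm cl}\equiv0$.

The repulsion does not require the exact matching assumed in Eq.~(\ref{film}). Fix any $a_0\leq a_T$. By Eq.~(\ref{dom}) and dominated convergence, $P(a_0,T)$ is continuous under changes of the film and plate permittivities which are small uniformly in $\xi$. It therefore stays positive on an open set of such permittivities.

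For a concrete case, keep the film defined by Eqs.~(\ref{film})--(\ref{osc}) and give both plates the permittivity $\varepsilon_\theta=1+(1+\theta)(\varepsilon-1)$. For sufficiently small $\theta\neq0$ we still have $P(a_0,T)>0$. However, now
\[
r_0=\frac{\varepsilon-\varepsilon_\theta}{\varepsilon+\varepsilon_\theta}\neq0,
\]
so $P_{\rm nr}$ and $P_{\rm cl}$ are strictly negative. Both approximations give the wrong sign at $a_0$. Since $a_0$ can be arbitrarily small, no material-independent range of validity exists for the sign of the nonrelativistic pressure.

For these plates $a^3P$ tends to the negative constant $a^3P_{\rm cl}$ as $a\to\infty$. As $a\to0$, it tends to the negative constant $a^3P_{\rm nr}$. To see this, note that $u=\zeta_l/y\to0$ for each $l$ and $y>0$, and that Eq.~(\ref{dom}) supplies a summable majorant because $\eta-1=O(\xi^{-2})$. The pressure thus changes sign at least twice.

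In particular, ${\cal F}$ decreases at $a_0$ and increases to zero at large $a$. It attains a negative minimum on $[a_0,\infty)$ at an interior point. {\it Two identical isotropic plates can therefore have a stable equilibrium separation under the Casimir pressure alone, with a single homogeneous film between them.} This does not contradict the instability theorem of Ref.~\cite{RKE}, which concerns bodies in an isotropic medium.

\section{The threshold for repulsion across a weakly anisotropic film}

We now determine which films allow long-range repulsion at $T=0$. As $a\to\infty$, dominated convergence in Eq.~(\ref{pres}) replaces all permittivities by their static values. Write the static tensor as $\eta=1+\chi$, with $\chi$ small and otherwise arbitrary.

At $\chi=0$ one has $M=U=Y=1$ and $B=0$. Linearizing Eq.~(\ref{ric}) gives $Y=1+K/2+O(\|\chi\|^2)$, where
\begin{equation}
K=\begin{pmatrix}\chi_{11}+v^2\chi_{zz}&u\chi_{12}-iuv\chi_{2z}\\
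u\chi_{12}+iuv\chi_{2z}&u^2\chi_{22}\end{pmatrix}.
\end{equation}
To first order, $R_+=K/4$ and $R_-=K^*/4$. Therefore
\begin{gather}
\frac{\partial\ln D}{\partial y}=\frac{S}{16}e^{-y}+O(\|\chi\|^3e^{-c_1y}),
\nonumber\\
S={\rm tr}(K^*K)=(\chi_{11}+v^2\chi_{zz})^2+u^4\chi_{22}^2+2u^2\chi_{12}^2-2u^2v^2\chi_{2z}^2 .
\label{S}
\end{gather}
The remainder is uniform in $u$ and $\varphi$ by analyticity and compactness. The only negative term in $S$ describes conversion between the two polarizations. It needs both retardation ($u\neq0$) and tilted axes ($\chi_{2z}\neq0$).

Introduce
\[
\chi_\parallel=\frac{\chi_{xx}+\chi_{yy}}{2},\qquad
d^2=\frac{(\chi_{xx}-\chi_{yy})^2}{4}+\chi_{xy}^2,\qquad
b^2=\chi_{xz}^2+\chi_{yz}^2 .
\]
The average of $S$ over $\varphi$ is
$(\chi_\parallel+v^2\chi_{zz})^2+u^4\chi_\parallel^2+(1+u^2)^2d^2/2-u^2v^2b^2$.
Substituting $\zeta=uy$ in the frequency integral and integrating over $y>0$ and $0<u<1$, we obtain
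\begin{gather}
\lim_{a\to\infty}a^4P(a,0)=-\frac{\hbar c}{640\pi^2\sqrt{\varepsilon(0)}}
\left[W+O(\|\chi\|^3)\right],
\nonumber\\
W=9\chi_\parallel^2+10\chi_\parallel\chi_{zz}+4\chi_{zz}^2+7d^2-b^2 .
\label{W}
\end{gather}
For a scalar $\chi$ this gives $W=23\chi^2$, the Lifshitz result for a weak contrast \cite{DLP}. For the film (\ref{film}) it gives $W=-g_0^2+O(g_0^4)$, in agreement with Eq.~(\ref{far}).

Let the static principal permittivities of the film be $\varepsilon_{\rm I}\leq\varepsilon_{\rm II}\leq\varepsilon_{\rm III}$, and define
\begin{equation}
\Delta=\frac{\varepsilon_{\rm III}-\varepsilon_{\rm I}}{2\varepsilon(0)}>0,\qquad
\mu=\frac{\varepsilon_{\rm I}+\varepsilon_{\rm III}-2\varepsilon_{\rm II}}
{\varepsilon_{\rm III}-\varepsilon_{\rm I}} .
\end{equation}
Then $\chi=\Delta(\alpha+X)$, where $X$ is traceless, with the eigenvalues $\mu/3-1$, $-2\mu/3$ and $\mu/3+1$. The scalar $\alpha$ is set by the plate material, and the orientation of $X$ by the cut of the crystal. Using $\Delta^2{\rm tr}X^2=\frac32\Delta^2X_{zz}^2+2d^2+2b^2$ to eliminate $d^2$, we find
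\[
\frac{W}{\Delta^2}=23\left(\alpha+\frac{2X_{zz}}{23}\right)^2+\frac72{\rm tr}X^2
-\frac{96}{23}X_{zz}^2-\frac{8b^2}{\Delta^2}.
\]
Put $n=X_{zz}-\mu/3$ and insert ${\rm tr}X^2=2+2\mu^2/3$. This gives
\begin{equation}
\frac{W}{\Delta^2}=\frac{15\mu^2}{11}-1
+23\left(\alpha+\frac{2X_{zz}}{23}\right)^2
+\frac{88}{23}\left(n-\frac{4\mu}{11}\right)^2
+8\left(1-n^2-\frac{b^2}{\Delta^2}\right).
\label{sq}
\end{equation}

The quantity $n^2+b^2/\Delta^2$ is the $zz$ element of $(X-\mu/3)^2$, a matrix with the eigenvalues $1$, $\mu^2$ and $1$. The last term in Eq.~(\ref{sq}) is therefore nonnegative. It vanishes when the normal lies in the plane of the principal axes I and III, and such normals realize every $n$ in $[-1,1]$. The last three terms can thus be made zero simultaneously, and
\begin{equation}
\min\frac{W}{\Delta^2}=\frac{15\mu^2}{11}-1 .
\label{min}
\end{equation}

At this minimum $\|\chi\|=O(\Delta)$. The same is true whenever $\varepsilon_{\rm I}\leq\varepsilon(0)\leq\varepsilon_{\rm III}$, so the remainder in Eq.~(\ref{W}) is then $O(\Delta^3)$. For all other plates, the sign rule of Sec.~II, applied to the static permittivities, excludes a positive limit. We conclude the following for fixed $\mu$ and sufficiently weak anisotropy.

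{\it If $\mu^2<11/15$, there are a cut of the crystal and a plate permittivity for which $\lim a^4P(a,0)>0$. If $\mu^2>11/15$, there are none.}

For weak anisotropy, $|\mu|=\cos2V$, where $2V$ is the acute angle between the optic axes \cite{BW}. The condition for repulsion is thus
\begin{equation}
\sin^22V>\frac{4}{15},
\end{equation}
that is, $2V$ above approximately $31.1^\circ$. Uniaxial films have $|\mu|=1$ and fail this condition at every tilt.

\section{Conclusions and discussion}

We have shown that retardation in an anisotropic film can determine the sign of the Casimir pressure between identical isotropic plates. For the biaxial films (\ref{film}) the Lifshitz formula takes the closed form (\ref{exact}). Its nonrelativistic and classical limits vanish, while the pressure is positive over the whole range (\ref{main}). Neither magnetism, gyrotropy, gain nor a departure from equilibrium is involved. The repulsion survives small changes of the materials, and the resulting classical attraction creates a stable equilibrium. The sign rule of Sec.~II and the threshold of Sec.~V restrict the materials for which the effect can occur.

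These results are derived within the macroscopic Lifshitz theory, which does not apply to films of atomic thickness. The permittivities (\ref{gmod}) and (\ref{osc}) are admissible models, and we have not identified a real pair of materials. The pressure is small: for $g_0=1/3$, Eq.~(\ref{far}) gives about $4\times10^{-4}N/\sqrt{\varepsilon(0)}$ of the magnitude for ideal metals in vacuum. We have not determined the sign of the exponentially decreasing pressure across the film (\ref{film}) at $a>a_T$. Nor does Sec.~V exclude repulsion across uniaxial films at strong anisotropy or at intermediate thicknesses.

For a solid film, $P$ is a contribution to the disjoining pressure. For an aligned fluid film, such as a biaxial nematic, it acts together with the elastic and anchoring forces. When the permittivity of the walls lies between the principal permittivities of a film with tilted axes, the Hamaker constant alone does not decide whether dispersion forces tend to thin the film or to thicken it.

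\end{document}
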